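# A closed eikonal equation for the dip-filling phase of reaction–diffusion waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reaction–diffusion waves that invade a pore end in a dip-filling phase, in which contours no longer obey the classical eikonal equation. The known speed law for this phase assumes radial symmetry and contains the unknown solution. In this work, we derive closed speed laws for monostable and bistable reaction terms in two or more dimensions. We prove that at small diffusivity, the dip left by the collision of fronts is the Dirichlet heat kernel of the pore with a source at the incentre, provided the incentre is unique. The error estimate includes second derivatives and is uniform up to infinite time. The slope of the speed–curvature relationship first grows linearly in time, then saturates. In convex pores we also determine contour speeds throughout the wake of the wave. The rounding of contours is shown to be transient in general: in a right isosceles triangle, contours become circular and later turn into ellipses of aspect ratio $\sqrt{3/2}$.

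**Key words:** Travelling wave, eikonal equation, hole closing, heat kernel, Fisher–KPP, Allee effect

## 1 Introduction

A reaction–diffusion wave that enters a bounded region from its wall must eventually collide with itself. This occurs when a tissue bridges a scaffold pore [1], or when a flame consumes a pocket of fuel [2]. Away from collisions, singular perturbation theory gives the normal speed of the fronts as

$$v=c-D\kappa, \tag{1}$$

where $c$ is the plane-wave speed, $D$ is the diffusivity, and $\kappa$ is the curvature [3].

Buenzli and Simpson [4] showed that Eq. (1) fails once fronts meet, in what they call the dip-filling phase. For radially symmetric solutions of $u_t=D\nabla^2u+F(u)$ in the plane, they obtained

$$v\sim-\gamma(t)\kappa,\qquad \gamma(t)=2D+\frac{F(u(0,t))}{u_{rr}(0,t)},\qquad \kappa\to-\infty. \tag{2}$$

This law leaves three questions open.

1. The slope $\gamma$ depends on the solution. It is evaluated in [4] for linear $F$. For nonlinear $F$, its growth and saturation are observed numerically.
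2. The size of the region in which dip-filling controls the speed is not determined.
3. Equation (2) is applied to non-circular pores because simulations suggest that fronts become circles in the long-time limit.

To our knowledge, the rigorous literature does not answer these questions. Sharp descriptions of position [5–7] and curvature [8] concern expanding waves. Small-diffusion limits locate the transition layer [9,10], but do not give the derivatives of $u$ behind it that determine $v$ and $\kappa$. Interacting fronts have been constructed and classified in the whole space [11,12], and radial symmetry has been proved for shrinking-sphere solutions of the balanced Allen–Cahn equation [13]. Neither setting has a pore wall, which we find to control the saturation of $\gamma$. Non-circular hole closing is known for degenerate diffusion [14].

In this work, we answer the three questions for nonlinear $F$. Theorem 1 reduces the dip to a point source of heat and closes Eq. (2), without any symmetry or convexity assumption. Theorem 2 gives the speed of contours in the wake of the wave in any convex pore. Theorem 3 combines both into one explicit eikonal equation for circular pores. These results hold as $D\to0$. A simpler argument gives the long-time limit for every $D$ (Proposition 4).

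Our proofs use travelling-wave barriers in the manner of Fife and McLeod [15]. The minimisation problem in Theorem 2 is of the kind that arises in the geometrical optics approach to reaction–diffusion equations [9,16]. That approach gives exponential decay rates, whereas we need relative errors and derivatives.

## 2 Model description and theoretical developments

We consider the pore-filling problem

$$u_t=D\nabla^2u+F(u)\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=1,\qquad u(x,0)=0, \tag{3}$$

in a bounded, connected Lipschitz domain $\Omega\subset\mathbb R^m$, $m\ge2$. The reaction term $F\in C^2(\mathbb R)$ satisfies $F(0)=F(1)=0$ and

$$\lambda=-F'(1)>0.$$

It is of one of two types:

- *monostable*: $F'(0)>0$ and $F>0$ on $(0,1)$;
- *bistable*: $F'(0)<0$, $F$ has exactly one zero in $(0,1)$, and $\int_0^1F>0$.

These classes contain the Fisher–KPP and strong Allee models simulated in [4]. We denote by $c=c_0\sqrt D>0$ the minimal wave speed in the first case, and the unique wave speed in the second [15,17]. By the maximum principle, $0<u<1$ and $u_t>0$ in $\Omega$ for $t>0$.

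**Speed of travelling fronts.** As in [4], a front is any contour of $u$, with normal $\boldsymbol n=-\nabla u/|\nabla u|$ and curvature $\kappa=\nabla\cdot\boldsymbol n$. In terms of the deficit $q=1-u$, its speed is

$$v=\frac{u_t}{|\nabla u|}=\frac{-\partial_t\ln q}{|\nabla\ln q|}. \tag{4}$$

The amplitude of $q$ is therefore not needed to find $v$.

**Fronts near a dip.** We call a nondegenerate local minimum of $u(\cdot,t)$ a dip. If $H$ is the Hessian there, nearby fronts are ellipsoids at leading order. Their aspect ratio $\mathcal A\ge1$ is the square root of the ratio of the extreme eigenvalues of $H$. For $m=2$, at a small displacement $z$ from the dip,

$$v\sim \frac{u_t}{|Hz|},\qquad -\kappa\sim\frac{\det H\; z^{\mathrm T}Hz}{|Hz|^3}.$$

Thus $v\propto|\kappa|^{1/3}$ along a small front, as for ellipses under affine curve shortening [18], and $v/|\kappa|$ varies by a factor $\mathcal A^2$ around the front. A linear law $v\sim-\gamma\kappa$ holds if and only if $\mathcal A=1$, and then

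$$\gamma=\frac{\partial_t\ln q}{\partial_{rr}\ln q}\quad\text{at the dip}. \tag{5}$$

**Pore geometry.** Let $d(x)$ be the distance to $\partial\Omega$, and set

$$R=\max d,\qquad \theta(x)=d(x)/c,\qquad T=R/c,\qquad \ell=|\ln D|.$$

Here $\theta$ is the nominal arrival time of the wave, and $T$ is the nominal collision time. An *incentre* is a point $x_0$ with $d(x_0)=R$. It is *sharp* if $|x-x_0|\le C(R-d(x))$ in $\Omega$, as in balls, squares and triangles.

We write $G(x,\xi,s)$ for the Dirichlet heat kernel of $\Omega$, so that $G_s=\nabla^2G$. The principal Dirichlet eigenvalue of $-\nabla^2$ is $k_1^2$, with eigenfunction $\phi>0$.

Constants $C$ and $\delta$ are positive, independent of $D$, $x$ and $t$, and may change between occurrences. The notation $a\ll b$ means $a/b\to0$. Limits hold along every sequence $(D,x,t)$ satisfying the stated conditions, and are uniform in this sense.

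## 3 Results and Discussion

**Point-source law in the dip-filling phase.** The deficit at $x$ starts to decay at about time $\theta(x)$. Shortly after the collision, almost all the remaining deficit lies near the incentre, from where it diffuses back toward the wall. The following result, proved in Appendix B, makes this precise.

**Theorem 1.** *Let $\Omega$ have a unique incentre $x_0$. For a sufficiently large constant $C_0$, define*

$$\rho=\max\{|x-x_0|:\ d(x)\ge R-C_0\sqrt D\,\ell\},\qquad s=D(t-T),\qquad h=\min(\sqrt s,1). \tag{6}$$

*For small $D$ there are $M_D>0$ and a point $x_D$, with $|x_D-x_0|\le2\rho$ and fixed by all symmetries of $\Omega$, such that*

$$1-u(x,t)=M_D\,e^{-\lambda t}\,G(x,x_D,s)\,e^{E(x,s)}, \tag{7}$$

*where $E$ has the following property. For every compact $K\subset\Omega$ and every $A>0$, there is $C$ such that*

$$|E|+h|\nabla E|+h^2|\nabla\nabla E|+h^2|E_s|\le C\frac{\rho^2}{h^2} \tag{8}$$

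*whenever $x\in K$, $|x-x_0|\le A\sqrt s$ and $h\ge C\rho$.*

Uniqueness of the incentre implies $\rho\to0$ as $D\to0$. For a sharp incentre, $\rho=O(\sqrt D\,\ell)$, so the error is small at all times with $t-T\gg\ell^2$. This delay is short compared with $T$, which is of order $D^{-1/2}$. By Eq. (4), the reaction term affects the fronts at leading order only through $c$ and $\lambda$.

For $\rho^2\ll s\ll1$, the kernel is a Gaussian up to exponentially small terms, by Eq. (B3). As a function of $z=(x-x_D)/\sqrt s$, and up to an additive constant, $\ln q$ then converges to $-|z|^2/4$ in $C^2_{\rm loc}$. There is therefore a dip with $\mathcal A\to1$, whatever the shape of the pore. Fronts with radius $r$ of order $\sqrt s$ are asymptotically spheres, and

$$v\sim\frac{2D\lambda(t-T)}{r}. \tag{9}$$

**Slope of the speed–curvature relationship.** Suppose in addition that $m=2$ and that $\Omega$ has a rotational symmetry of order at least three. Then $x_D=x_0$, and Hessians at $x_0$ are isotropic, so $\partial_{rr}\ln G=\frac12\partial_s\ln G$ there.

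The quantity $-\partial_s\ln G(x_0,x_0,s)$ is at least $k_1^2$, and is asymptotic to $1/s$ for small $s$. It is therefore at least $h^{-2}/C$. Since $-\partial_t\ln q=\lambda+O(D/h^2)$ and $D\le\rho^2$, Eqs (5), (7) and (8) give

$$\gamma(t)=\frac{2\lambda}{-\partial_s\ln G(x_0,x_0,s)}\left[1+O\!\left(\frac{\rho^2}{h^2}\right)\right]. \tag{10}$$

This closes Eq. (2). For a disc of radius $R$, with $k_nR$ the positive zeros of $J_0$, and for a square of side $2R$,

$$G_{\rm disc}(x_0,x_0,s)=\sum_{n\ge1}\frac{e^{-k_n^2s}}{\pi R^2J_1(k_nR)^2},\qquad G_{\rm square}(x_0,x_0,s)=\Big(\frac1R\sum_{n=1,3,\dots}e^{-n^2\pi^2s/4R^2}\Big)^2 .$$

Positive sums of exponentials are log-convex. The leading term of Eq. (10) therefore increases monotonically, from $2D\lambda(t-T)$ at early times to $2\lambda/k_1^2$ at late times. This is the steepening and saturation seen numerically in [4].

The linearised model $F=\lambda(1-u)$ does not reproduce this transient. Its deficit is $e^{-\lambda t}\int_\Omega G(x,\xi,Dt)\,\mathrm d\xi$, which has a uniform source instead of a point source.

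**Extent of the dip-filling region.** We next consider points far from the dip. In a convex pore, each point of the wake has its own dominant source (Appendix C).

**Theorem 2.** *Let $\Omega$ be convex. For $x\in\Omega$ and $t>\theta(x)$, a unique point $\xi\in\Omega$ minimises*

$$\lambda\tau+\frac{|x-\xi|^2}{4D\tau},\qquad\text{where } \tau=t-\theta(\xi)>0. \tag{11}$$

*Set $r=|x-\xi|$ and*

$$V_0(r,\tau)=\frac{2D\lambda\tau}{r}-\frac r{2\tau}. \tag{12}$$

*Then $V_0\ge c$, with equality if $d$ is differentiable at $\xi$. As $D\to0$ with $x$ in a compact subset of $\Omega$, $t-\theta(x)\gg\ell$ and $t\le1/D$,*

$$\frac cv\,\boldsymbol n-\frac c{V_0}\,\frac{\xi-x}{r}\longrightarrow0, \tag{13}$$

*where a term is read as zero if its speed is infinite.*

Theorem 2 does not require a unique incentre. If the incentre is unique, the remaining times $t\ge1/D$ are covered on all compact sets by Theorem 1.

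At leading order, fronts are faster than $c$ only if their source lies on the ridge of $d$, where waves have collided. For a ball centred at the origin and $t>T$, the source is the centre exactly when

$$|x|\le c_b\,(t-T),\qquad c_b=\sqrt{c^2+4D\lambda}-c. \tag{14}$$

The dip-filling region thus spreads outward, against the motion of the fronts, at constant speed $c_b$. In the Fisher–KPP model, $c_b=(\sqrt2-1)c$. For the square $(-R,R)^2$, the region whose source is the centre is

$$|x|^2+2c(t-T)(|x_1|+|x_2|)\le4D\lambda(t-T)^2 .$$

**Eikonal equation in a circular pore.** In a ball, the two descriptions merge into one formula with small relative error at all interior radii (Appendix D).

**Theorem 3.** *Let $\Omega$ be the ball $|x|<R$, and fix $R'<R$. As $D\to0$ with $t-T\gg\ell^2$ and $0<r=|x|\le R'$,*

$$v\sim\max\{c,V\},\qquad V=\frac{\lambda G-DG_s}{|G_r|}\,(x,0,s). \tag{15}$$

In the disc, $r=-1/\kappa$, so that

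$$v(\kappa,t)\sim\max\left\{c,\ \frac{\sum_n(\lambda+Dk_n^2)\,b_nJ_0(-k_n/\kappa)}{\sum_nk_nb_nJ_1(-k_n/\kappa)}\right\},\qquad b_n=\frac{e^{-k_n^2D(t-T)}}{J_1(k_nR)^2}. \tag{16}$$

Equation (16) contains no unknown function or fitted constant, and is not restricted to large curvature.

**Long-time limit.** The final state can be found without assuming that $D$ is small, by a standard linearisation argument (Appendix B).

**Proposition 4.** *For every $D>0$ there is $a>0$ such that $e^{(\lambda+Dk_1^2)t}(1-u)\to a\phi$ as $t\to\infty$. The convergence is locally uniform in $\Omega$, together with two space derivatives and one time derivative. In particular, where $\nabla\phi\ne0$,*

$$v\longrightarrow(\lambda+Dk_1^2)\frac{\phi}{|\nabla\phi|}. \tag{17}$$

In a disc, Eq. (5) gives $\gamma\to2D+2\lambda/k_1^2$. This proves the limit observed numerically in [4] for the Fisher–KPP and Allee models. Theorem 1 shows that the limits $D\to0$ and $t\to\infty$ are consistent.

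**Rounding of fronts is transient.** By Proposition 4, the final shape of a dip is set by the Hessian of $\phi$ at a nondegenerate maximum. In a rectangle, $\mathcal A$ tends to the ratio of the side lengths, for every $D$. Equation (2) therefore does not extend to general pores in the long-time limit. The pores simulated in [4] all have a rotational symmetry of order at least three, which forces $\mathcal A=1$ at a central dip.

The triangle $x_1,x_2>0$, $x_1+x_2<\pi$ shows that fronts can first gain and then lose circularity. It has a sharp incentre at $x_1=x_2=\pi(1-1/\sqrt2)$, and

$$\phi\propto\sin x_1\,\sin x_2\,\cos\frac{x_1+x_2}2\,\cos\frac{x_1-x_2}2,\qquad k_1^2=5 .$$

The function $\ln\phi$ is strictly concave. Its maximum is at $x_1=x_2=\arccos(1/\sqrt3)$, where its Hessian has eigenvalues $-3$ and $-2$. Hence:

- for $\ell^2\ll t-T\ll1/D$, the dip is asymptotically at the incentre and $\mathcal A\to1$;
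- as $t\to\infty$, the dip moves to the maximum of $\phi$ and $\mathcal A\to\sqrt{3/2}$.

The drift of the dip resembles that of the hot spot of a uniformly heated, grounded conductor [19], although here it is governed by the kernel $G(\cdot,x_0,s)$.

## 4 Conclusions and future work

The dip-filling phase of nonlinear reaction–diffusion waves obeys a closed eikonal equation at small diffusivity. Its only inputs are $D$, $c$, $\lambda$ and the pore shape. When the incentre is unique, the phase has two stages. In the first, fronts are round, and their speed per unit curvature grows linearly in time. In the second, which occurs on the time scale $1/D$, the wall makes this ratio saturate and reimposes its own geometry on the fronts.

Our results concern contours in the wake of the wave, where $u$ is close to 1. They do not resolve the collision itself, and the small-diffusion formulas are of leading order only. For pores with several incentres, Eqs (B1)–(B2) still represent the deficit as a mixture of heat kernels concentrated near the incentres, but we have not determined the weights. These questions, and no-flux boundary conditions, remain for future work.

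## Appendix A. Arrival of the wave and linearisation

Let $L=D^{-1/2}$ and $y=Lx$, so that $\ell=2\ln L$. In these scaled variables the diffusivity is 1, the distance to the wall is $c_0\theta(y)$, and

$$q_t=\nabla^2q-\lambda q+Wq,\qquad W=\lambda-F(1-q)/q,\qquad |W|\le Cq. \tag{A1}$$

We use comparison principles and interior parabolic estimates as in [20].

**Wave profile.** Let $U$ be the decreasing solution of $U''+c_0U'+F(U)=0$ with $U(-\infty)=1$ and $U(\infty)=0$. Phase-plane analysis [15,17] gives

$$-\frac{U'}U\to\beta\quad(z\to\infty),\qquad -\frac{U'}{1-U}\to\mu\quad(z\to-\infty). \tag{A2}$$

Here $\beta\ge c_0/2$ is the larger root of $\beta^2-c_0\beta+F'(0)=0$, and $\mu>0$ solves $\mu^2+c_0\mu=\lambda$. It follows that $U''/|U'|$ is bounded and tends to $\beta$ at $+\infty$.

**Smoothed distance.** For $k>0$, let $e^{k\psi_k(y)}$ be the average of $e^{ky\cdot e}$ over unit vectors $e$. This average is a multiple of $|y|^{1-m/2}I_{m/2-1}(k|y|)$. Differentiation and Bessel asymptotics give

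$$\nabla^2\psi_k=k(1-|\nabla\psi_k|^2),\qquad 0\le1-|\nabla\psi_k|^2\le\frac C{1+|y|},\qquad 0\le|y|-\psi_k\le C\ln(2+|y|). \tag{A3}$$

The next lemma is a layer estimate of the type in [10], in the form needed for Eq. (3).

**Lemma A1.** *There is $C_1$ such that, for large $L$ and all $y\in L\Omega$:*

*(i) $q(y,t)\ge1/2$ for $0\le t\le\theta(y)-C_1\ell$;*

*(ii) $q(y,t)\le\exp\{-\frac12\mu c_0[t-\theta(y)-C_1\ell]\}$ for all $t\ge0$.*

*Proof of (i).* Place the origin at the point considered, and let $d_0\le RL$ be its distance to the wall. With $\varepsilon=1/L$ and $k=\beta/2$, set

$$\bar u=(1+\varepsilon)U(z),\qquad z=X(t)-\psi_k(y).$$

By Eq. (A3), the residual $\bar u_t-\nabla^2\bar u-F(\bar u)$ equals

$$(1+\varepsilon)|U'|\Big[-X'-c_0+\Big(\frac{U''}{|U'|}-k\Big)(1-|\nabla\psi_k|^2)\Big]+\varepsilon\big[F(U)-UF'(\tilde U)\big],$$

for some $\tilde U\in(U,(1+\varepsilon)U)$.

The last term is nonnegative when $U$ is close to 1, and is at least $-C\varepsilon|U'|$ elsewhere. Choose $z_0>0$ such that $U\le1/4$ and $U''/|U'|\ge k$ for $z\ge z_0$. The product in the first bracket is then nonnegative for $z\ge z_0$. If $z\le z_0$ and $X\ge2z_0$, then $|y|\ge X/2$, so this product is at least $-C/X$.

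Consequently, $\bar u$ is a supersolution while $2z_0\le X\le RL$, provided $X'=-c_0-C'/X$ with $C'$ large. Take $X(0)=d_0-C''\ell$, with $C''$ so large that $\bar u\ge1$ on $|y|=d_0$. This is possible by Eqs (A2)–(A3). If $X(0)\le 2z_0$, statement (i) is empty for large $C_1$. Otherwise, comparison in the ball $|y|<d_0$ gives $u(0,t)\le(1+\varepsilon)U(X)\le1/2$ until $X=2z_0$. This takes a time

$$\int_{2z_0}^{X(0)}\frac{\mathrm dX}{c_0+C'/X}\ge\frac{d_0}{c_0}-C\ell .$$

*Proof of (ii).* We begin with a reduction. Suppose that $F(1-q)\ge\lambda'q$ in the region $t>\theta+C\ell$, for a fixed $\lambda'>0$. Let $\mu'>0$ solve $\mu'^2+c_0\mu'=\lambda'$. For any $y_0\in L\Omega$, the function

$$B=L^{C'}\exp\{\mu'[\psi_{\mu'}(y-y_0)-c_0(t-\theta(y_0))]\}$$

solves $B_t=\nabla^2B-\lambda'B$. Since $c_0\theta(y)\le c_0\theta(y_0)+|y-y_0|$, Eq. (A3) gives $B\ge1$ for $t\le\theta(y)+C\ell$ if $C'$ is large. Hence $q\le B$ everywhere. Evaluating at $y_0$ gives

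$$q\le L^{C'}e^{-\mu'c_0(t-\theta)}. \tag{A4}$$

It therefore suffices to prove

$$q\le1/L\qquad\text{for }t\ge\theta+C\ell, \tag{A5}$$

because Eq. (A4) then holds with $\mu'=\mu/2$.

We use one consequence of Lipschitz regularity. For $1\le b\ll L$, every boundary point of $L\Omega$ lies within distance $Cb$ of the centre of an exterior ball of radius $b$.

*Case $\beta>c_0/2$.* Let $\alpha=c_0/2\beta<1$, $\varepsilon=1/2L$ and $P=U-\varepsilon U^\alpha$. Then $P>0$ exactly on a half-line $z<z_1$, where $z_1=O(\ell)$. On this half-line, $(1-\alpha)|U'|\le-P'\le|U'|$ and

$$\mathcal R:=P''+c_0P'+F(P)=-\varepsilon U^\alpha\Big[\frac{(U^\alpha)''+c_0(U^\alpha)'}{U^\alpha}+F'(\tilde U)\Big],\qquad \tilde U\in(P,U).$$

For large $z$, the bracket is close to $F'(0)-c_0^2/4<0$. For large $-z$ and small $\varepsilon$, it is close to $-\lambda$. Thus $\mathcal R\ge-C\varepsilon|P'|$ throughout, and $\mathcal R\ge\varepsilon\lambda/4$ for $z\le-C$.

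Set $\underline u=\max\{P(|y|-X(t)),0\}$, with $X'=c_0-C'/X$ and $X(0)=C''\ell$. Where $\underline u>0$, its residual is

$$|P'|\Big(\frac{m-1}{|y|}-\frac{C'}X\Big)-\mathcal R .$$

For $t\le2T$ we have $X\le3RL$, so the residual is nonpositive on $|y|\ge X/2$ if $C'$ is large. On $1\le|y|\le X/2$, we have $|P'|\le Ce^{-\mu X/4}\ll\varepsilon$ if $C''$ is large, so it is nonpositive there too.

The initial support of $\underline u$ is a ball of radius $O(\ell)$. Place this ball outside $L\Omega$, within $O(\ell)$ of the boundary point nearest to the point considered. Then $u\ge\underline u$, and the point considered has $|y|\le c_0\theta+C\ell$. Since $X(t)\ge c_0t-C\ell$, we obtain $u\ge1-2\varepsilon$ there at a time $\theta+O(\ell)$. As $u_t>0$, Eq. (A5) follows.

*Case $\beta=c_0/2$.* Here $F$ is monostable and $c_0=2\sqrt{F'(0)}$. We use the following known result [5,6]. The solution of $w_t=\nabla^2w+w(1-w)$ in $\mathbb R^m$, starting from the indicator function of a ball, satisfies $w\ge1/2$ on $|y|\le2t-\frac{m+2}2\ln t-C$ for large $t$.

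Choose $u_1\in(0,1)$ such that $F(u)\ge F'(0)u(1-u/u_1)$ on $[0,1]$. Comparing $u$ with a rescaled copy of $w$ started in an exterior unit ball gives $u\ge u_1/2$ for $t\ge\theta+C\ell$. On $[u_1/2,1]$, we have $F(u)\ge\lambda'(1-u)$ for some $\lambda'>0$. Equation (A4) then implies Eq. (A5). ∎

**Linearisation.** Let $Q$ solve $Q_t=\nabla^2Q-\lambda Q$ with zero boundary values and $Q=q$ at a time $t_0$. Comparison in Eq. (A1) gives

$$e^{-\eta}Q\le q\le e^{\eta}Q\quad(t\ge t_0),\qquad \eta=\int_{t_0}^\infty\sup_y|W|\,\mathrm dt. \tag{A6}$$

The next lemma extends such estimates to derivatives.

**Lemma A2.** *Let $Q$ be any solution of $Q_t=\nabla^2Q-\lambda Q$ in a cylinder $B_1(y)\times(t-1,t]\subset L\Omega\times(0,\infty)$. Suppose that $q\le\min(\eta,S)$ and $|q-Q|\le\eta S$ there, for some $\eta,S>0$. Then $\nabla(q-Q)$, $\nabla\nabla(q-Q)$ and $\partial_t(q-Q)$ are $O(\eta S)$ at $(y,t)$. The same holds for cylinders of any fixed size.*

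*Proof.* Equation (A1) has bounded coefficients, so $q$ has Hölder norm $O(S)$ on the cylinder of half the size. The function $\lambda q-F(1-q)$ vanishes at $q=0$ and has derivative $O(\eta)$ for $0\le q\le\eta$. Hence $Wq$ has Hölder norm $O(\eta S)$. Apply the interior Schauder estimate to $(\partial_t-\nabla^2+\lambda)(q-Q)=Wq$. ∎

## Appendix B. Point-source law and long-time limit

We first prove Theorem 1.

**Concentration of the deficit.** By Lemma A1(ii), we can choose $t_0=T+C\ell$ such that $q\le L^{-4}$ for $t\ge t_0$, and $\eta\le L^{-4}$ in Eq. (A6).

At time $T-(C_1+1)\ell$, Lemma A1(i) gives $q\ge1/2$ on the scaled unit ball about the incentre. Since $q_t\ge\nabla^2q-Cq$, comparison with the principal eigenfunction of this ball gives $\int q(\cdot,t_0)\ge L^{-C}$.

We now return to the original variables. Let $\nu$ be the probability density on $\Omega$ proportional to $q(\cdot,t_0)$. By Lemma A1(ii), $\nu(\xi)\le L^Ce^{-\mu L(R-d(\xi))/2}$. For large $C_0\ge1$, therefore,

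$$\nu(\xi)\le L^{-5}e^{-\mu L(R-d(\xi))/4}\qquad\text{whenever }R-d(\xi)\ge C_0\ell/L. \tag{B1}$$

Let $x_D$ be the barycentre of $\nu$. It is fixed by all symmetries of $\Omega$. Since $\rho\ge C_0\ell/L$, Eq. (B1) implies

$$|x_D-x_0|\le2\rho,\qquad \int|\xi-x_D|^2\nu\,\mathrm d\xi\le C\rho^2.$$

With $M_D=e^{\lambda t_0}\int_\Omega q(\cdot,t_0)$ and $s_0=D(t_0-T)\le\rho^2$, Eq. (A6) becomes

$$q=Q\,[1+O(L^{-4})],\qquad Q=M_De^{-\lambda t}\int_\Omega G(x,\xi,s-s_0)\,\nu(\xi)\,\mathrm d\xi. \tag{B2}$$

**Kernel bounds.** Let $\Gamma(z,s)=(4\pi s)^{-m/2}e^{-|z|^2/4s}$. The maximum principle gives $G\le\Gamma$ at all times, and

$$0\le\Gamma(x-\xi,s)-G(x,\xi,s)\le(4\pi s)^{-m/2}e^{-d(\xi)^2/4s},\qquad s\le d(\xi)^2/2m. \tag{B3}$$

Set $g=h^{-m}e^{-k_1^2s}$. The bound $G\le\Gamma$ and the eigenfunction expansion give $G(x,\xi,s')\le Cg$ for all $x,\xi\in\Omega$ and $|s'-s|\le h^2/2$. Interior estimates in $x$ and in $\xi$ then give

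$$|\partial_s^i\partial_x^j\partial_\xi^kG(x,\xi,s')|\le Cg\,h^{-2i-j-k} \tag{B4}$$

for $x\in K$ and $|s'-s|\le h^2/4$. Here $\xi$ is arbitrary if $k=0$, and $d(\xi)\ge R/2$ otherwise.

In the region of Theorem 1, we also have $G(x,x_D,s)\ge g/C$. This follows from Eq. (B3) for small $s$, from the eigenfunction expansion for large $s$, and from positivity and compactness in between.

**Expansion about the source.** Write $s'=s-s_0$. For all $\xi\in\Omega$,

$$|G(x,\xi,s')-G(x,x_D,s')-(\xi-x_D)\cdot\nabla_\xi G(x,x_D,s')|\le Cg\,\frac{|\xi-x_D|^2}{h^2}.$$

For $|\xi-x_0|\le R/2$, this is Taylor's theorem with Eq. (B4). For other $\xi$, it follows by bounding the three terms separately.

The linear term integrates to zero against $\nu$. Replacing $s'$ by $s$ costs at most $Cgs_0/h^2$. Thus

$$Q=M_De^{-\lambda t}\big[G(x,x_D,s)+O(g\rho^2/h^2)\big].$$

The same argument applies to derivatives, with a factor $h^{-1}$ for each $\partial_x$ and $h^{-2}$ for $\partial_s$.

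Finally, apply Lemma A2 with $\eta=CL^{-4}$ and $S=CM_De^{-\lambda t}g$. Converting derivatives to the variables $(x,s)$ costs at most a factor $L^2$. Hence $q-Q$ and the required derivatives are $O(L^{-2}S)$, and $L^{-2}\le\rho^2$. Dividing by $M_De^{-\lambda t}G(x,x_D,s)$ and taking logarithms gives Eq. (8). ∎

**Proof of Proposition 4.** Fix $D$. The function $u(\cdot,1)$ is continuous and positive on $\overline\Omega$, so it lies above a translate of the plane wave. By comparison and Eq. (A2), $\sup q$ decays exponentially. Thus $\eta=\eta(t_0)\to0$ in Eq. (A6) as $t_0\to\infty$.

For each $t_0$, the eigenfunction expansion gives $e^{(\lambda+Dk_1^2)t}Q\to a(t_0)\phi$ uniformly, with $a(t_0)>0$. Equation (A6) implies

$$|\ln a(t_0)-\ln a(t_0')|\le\eta(t_0)+\eta(t_0').$$

Hence $a(t_0)$ has a limit $a>0$, and $e^{(\lambda+Dk_1^2)t}q\to a\phi$. Lemma A2, applied with the linear solution $ae^{-(\lambda+Dk_1^2)t}\phi$, gives convergence of the derivatives. ∎

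## Appendix C. Front speed in the wake

We prove Theorem 2. All positions in this appendix, including $\xi$, are scaled by $L$. Let $(y,t)$ be the point considered, and set $a=t-\theta(y)$.

**The optimal source.** Since $\Omega$ is convex, $\theta$ is concave, and the set

$$\mathcal K=\{(y',t'):\ y'\in L\overline\Omega,\ 0\le t'\le\theta(y')\}$$

is compact and convex. It does not contain $(y,t)$, so the cost $\lambda(t-t')+|y-y'|^2/4(t-t')$ attains a minimum over $\mathcal K\cap\{t'<t\}$.

This cost is convex. It is strictly convex except along rays from $(y,t)$, and it increases along these rays. The minimiser is therefore unique, and is the first point of $\mathcal K$ on its ray. It thus has the form $(\xi,\theta(\xi))$ and solves Eq. (11). Comparison with the point $(y,\theta(y))$ gives $\tau\le a$, that is, $\theta(\xi)\ge\theta(y)$.

Set $p=(y-\xi)/2\tau$ and $\omega=\lambda-|p|^2$, so that $V_0/c=\omega/(c_0|p|)$. By convexity, optimality is equivalent to

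$$\Pi(y',t'):=p\cdot(y'-\xi)+\omega\,(t'-\theta(\xi))\le0\quad\text{on }\mathcal K. \tag{C1}$$

The points $(\xi+z,\theta(\xi)-|z|/c_0)$ belong to $\mathcal K$ for small $z$. Equation (C1) therefore gives

$$\omega\ge c_0|p|,\qquad\text{and hence}\qquad |p|\le\mu,\quad \omega\ge\mu c_0. \tag{C2}$$

Thus $V_0\ge c$. If $\theta$ is differentiable at $\xi$, stationarity gives $p=-\omega\nabla\theta(\xi)$, so $V_0=c$.

For a ball or a square, $\mathcal K$ is a cone, so Eq. (C1) with $\xi$ at the centre need only be checked on the base $t'=0$. The condition is $c_0|p|\le\omega$ for the ball, and $c_0(|p_1|+|p_2|)\le\omega$ for the square. These are the two regions stated in Section 3.

**Upper bound.** The function $f=qe^\Pi$ satisfies

$$f_t=\nabla^2f-2p\cdot\nabla f+Wf.$$

By Lemma A1(ii), $|W|\le L^{-2}$ for $t'\ge\theta(y')+C\ell$. In the complementary region, Eq. (C1) gives $f\le L^C$. Since $f=0$ on the wall, the maximum principle gives $f\le L^C$ for all $t'\le L^2$.

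**Lower bound.** Let $\zeta(t')=\xi+2p(t'-\theta(\xi))$, so that $\zeta(t)=y$. In the moving coordinate $z=y'-\zeta(t')$, the equation becomes $f_t=\nabla^2f+Wf$. For $\theta(\xi)\le t'\le t$, concavity and Eq. (C1) give

$$\theta(y)\le\theta(\zeta(t'))\le\theta(\xi).$$

Let $\sigma=a^{1/3}\le L^{2/3}$. Since $\theta(y)\ge\delta L$, the tube $|z|\le\sigma$ lies inside the pore.

By Lemma A1(i), $q\ge1/2$ on $B_\sigma(\xi)$ at time $\theta(\xi)-\sigma/c_0-C_1\ell$. Let $\varphi$ be the principal eigenfunction of the unit ball, with $\varphi(0)=1$. Comparison in $B_\sigma(\xi)$ gives $f\ge e^{-C(\sigma+\ell)}\varphi(z/\sigma)$ at time $\theta(\xi)$.

In the tube, $t'-\theta(y')\ge t'-\theta(\xi)-\sigma/c_0$. By Lemma A1(ii), the time integral of $\sup|W|$ along the tube is therefore $O(\sigma+\ell)$. A second comparison gives

$$f(z=0,t)\ge\exp\{-C(\sigma+\ell+a/\sigma^2)\}.$$

Set $b=\delta\min(a,L)$, with $\delta$ small. Since $\ell\ll a\le L^2$, we have $\ell+a^{1/3}\ll b$. The two bounds become

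$$f\le e^{o(b)}\ \text{ up to time }t,\qquad f(z=0,t)\ge e^{-o(b)}. \tag{C3}$$

**Derivatives.** For small $\delta$, the cylinder $|z|\le b$, $t-b\le t'\le t$ lies in the pore, and $t'-\theta(y')\ge a/2$ on it. By Lemma A1(ii), $q$ and $W$ are exponentially small in $b$ there.

Let $0\le\chi\le1$ be a cutoff with bounded derivatives, supported in $|z|<b$ and equal to 1 on $|z|\le b/2$. Let $f_0$ solve the heat equation in $\mathbb R^m$, with $f_0=\chi f$ at time $t-b$. We have

$$(\partial_t-\nabla^2)(\chi f)=\chi Wf-2\nabla\cdot(f\nabla\chi)+f\nabla^2\chi .$$

The first source is exponentially small. The others are supported in $|z|\ge b/2$, and $\Gamma$ and $\nabla\Gamma$ are $O(e^{-b/40})$ at distances at least $b/3$ and times at most $b$. Duhamel's formula therefore gives $|f-f_0|\le e^{-\delta'b}$ for bounded $z$ and $t-1\le t'\le t$, with $\delta'>0$. Lemma A2 with $Q=f_0e^{-\Pi}$ shows that $\nabla(f-f_0)$ and $\partial_t(f-f_0)$ are also exponentially small at $(0,t)$.

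Fix $\varepsilon>0$, and split the Gaussian integral for $f_0(0,t)$ at $|z|=\varepsilon b$. By Eq. (C3),

$$|\nabla f_0|\le\frac\varepsilon2f_0+O(e^{-\varepsilon^2b/8}),\qquad |\partial_tf_0|\le\Big(\frac{\varepsilon^2}4+\frac m{2b}\Big)f_0+O(e^{-\varepsilon^2b/8}).$$

The lower bound in Eq. (C3) makes all exponential remainders negligible relative to $f(0,t)$. Since $\varepsilon$ is arbitrary, $\nabla\ln f\to0$ and $\partial_t\ln f\to0$. Hence, at $(y,t)$,

$$-\nabla\ln q=p+o(1),\qquad -\partial_t\ln q=\omega+o(1).$$

With Eq. (C2), this gives $c\,\boldsymbol n/v=-c_0p/\omega+o(1)$, which is Eq. (13). ∎

## Appendix D. Matching in a circular pore

We prove Theorem 3 in the original variables. Here $x_D=0$ and $\rho=C_0\ell/L\ll h$. Every admissible sequence has a subsequence in one of the three regimes below, so it suffices to treat each regime.

**Inner region, $r=O(\sqrt s)$.** We first note that $-\partial_r\ln G(x,0,s)\ge r/(Ch^2)$.

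- For small $s$, this follows from radial symmetry and $C^2$ closeness to $\Gamma$.
- For large $s$, it follows from $C^2$ closeness to a multiple of $\phi$, which satisfies $-\phi_r/\phi\ge k_1^2r/m$.
- For intermediate $s$, the function $-G_r/r$ is a nonzero, nonnegative solution of the radial heat equation in dimension $m+2$. It is therefore positive, including at $r=0$.

Since $\nabla E=0$ at the origin, Eq. (8) gives $|\nabla E|\le Cr\rho^2/h^4\ll r/h^2$. Moreover, both $-\partial_t\ln q$ and $\lambda-DG_s/G$ tend to $\lambda$. Hence $v\sim V$. Equation (B4) gives $V\ge h/C\gg c$, so Eq. (15) holds.

In the two remaining regimes, $r\gg\sqrt s$, so $s\to0$. For $|\xi|\le\rho$ and $s'\sim s$, Eq. (B3) and interior estimates give

$$\nabla_x\ln G(x,\xi,s')=-\frac{x-\xi}{2s'}+o(1),\qquad \partial_s\ln G(x,\xi,s')=\frac{|x-\xi|^2}{4s'^2}-\frac m{2s'}+o(1). \tag{D1}$$

**Outer region, $r\ge\delta c(t-T)$.** Here $t=O(T)$, so Theorem 2 applies. Outside the region (14), the source is not the centre, so its limiting speed is $c$, while $V_0(r,t-T)<c$. In all cases,

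$$\frac cv=\frac c{\max\{c,V_0(r,t-T)\}}+o(1).$$

The maximum is $O(c)$, so $v$ is asymptotic to it. By Eq. (D1), it is also asymptotic to $\max\{c,V\}$.

**Intermediate region, $\sqrt s\ll r\ll c(t-T)$.** Here $r/s\ll L$. With $s'=s-s_0$, the ratio

$$\frac{\Gamma(x-\xi,s')}{\Gamma(x,s')}=\exp\Big\{\frac{x\cdot\xi}{2s'}-\frac{|\xi|^2}{4s'}\Big\}$$

is at most $e^{o(L)|\xi|}$ for all $\xi$, and at least $L^{-o(1)}$ for $|\xi|\le\rho$. Let $Q_1$ be the contribution of $|\xi|\le\rho$ to $Q$ in Eq. (B2). Equations (B1)–(B3) give $q=Q_1[1+O(L^{-4})]$.

Logarithmic derivatives of $Q_1$ are weighted averages of those of $e^{-\lambda t}G$. Since $\rho\ll r$, Eq. (D1) gives

$$\nabla\ln Q_1=-\frac x{2s}+o\Big(\frac rs\Big),\qquad \partial_t\ln Q_1=-\lambda+o(1).$$

These estimates hold throughout a scaled unit cylinder, on which $Q_1$ therefore varies by a bounded factor. Lemma A2 transfers them to $q$, with additional errors $O(L^{-3})$. Hence $v\sim2\lambda s/r\sim V\gg c$. ∎
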